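\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A priori continuity estimates for degenerate complex
Monge--Amp\`ere equations on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $\theta$ be a smooth semipositive and big $(1,1)$-form on a compact complex surface. The form need not be closed and the surface need not be K\"ahler. We show that bounded solutions of the associated Monge--Amp\`ere equation with $L^p$ density are continuous. They have a logarithmic modulus of continuity, which is uniform when $\theta$ is approximated by hermitian forms. This settles in dimension two the continuity problem left open by Guedj and Lu.

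\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge2$. Fix a hermitian form $\om$, with distance $d$ and volume form $dV=\om^n$. Let $\theta\ge0$ be a smooth $(1,1)$-form which is \emph{big}: some quasi-plurisubharmonic (quasi-psh) function $\rho$ with analytic singularities satisfies $\theta+dd^c\rho\ge\delta\om$, with $\delta>0$. We do not assume that $d\theta=0$.

Put $\theta_t:=\theta+t\om$ for $0\le t\le1$. Given a nonzero density $0\le F\in L^p(dV)$, $p>1$, consider the equations
$$
(\theta_t+dd^c\vf_t)^n=c_tF\,dV,\qquad \sup_X\vf_t=0,
\leqno(\star)_t
$$
whose unknowns are a bounded $\theta_t$-psh function $\vf_t$ and a constant $c_t>0$.

For $t>0$ a continuous solution exists, by the work of Tosatti--Weinkove [TW] and Ko\l odziej--Nguyen [KN]. For $t=0$, Guedj and Lu [GL2] constructed a bounded solution and showed that it is continuous outside the polar set of $\rho$. Continuity along this set was left open.

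The question goes back to [EGZ] for closed forms. It has a positive answer when $\theta$ is pulled back from a K\"ahler or hermitian metric on a singular space: see [DZ], [CGZ], [GGZ], [CC] and [Da2]. The recent preprint [C] treats semipositive big cohomology classes in dimension two, where the form is closed. A general $\theta$ has no cohomology class and no local potentials, and it need not descend to a contraction of $X$.

We solve the problem on all compact complex surfaces, by means of an a priori estimate.

\medskip
\noindent{\bf THEOREM.} {\it Assume that $n=2$, and fix $p>1$ and $A>0$. There are constants $C,a>0$, depending only on $(X,\om,\theta,p,A)$, with the following property. Let $t\in[0,1]$ and let $\vf$ be a bounded $\theta_t$-psh function such that
$$(\theta_t+dd^c\vf)^n\le f\,dV,\qquad \|f\|_{L^p}\le A.$$
Then
$$|\vf(x)-\vf(y)|\le \frac{C}{|\log d(x,y)|^{a}}\qquad\text{whenever } 0<d(x,y)\le \tfrac12 .$$}

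In particular every bounded solution of $(\star)_0$ is continuous. The solutions of $(\star)_t$, $0\le t\le1$, form a relatively compact subset of $C^0(X)$. The proof also gives the following regularization property.

\medskip
\noindent{\bf COROLLARY.} {\it On a compact complex surface, every $\theta$-psh function is the limit of a decreasing sequence of continuous $\theta$-psh functions.}
\medskip

The dimension is used only to check the following condition.

\begin{itemize}
\item[(H)] There are a proper analytic subset $E\subset X$, a quasi-psh function $\rho\le0$ and constants $\delta,C>0$ such that
$$\theta+dd^c\rho\ge\delta\om,\qquad \rho\ge C\log\dist(\cdot,E)-C,$$
and $\theta$ pulls back to zero on every holomorphic disc contained in $E$.
\end{itemize}

We prove the theorem and the corollary in every dimension under (H). If $n\ge3$ and (H) fails, our argument does not decide continuity. We make no claim that the exponent $a$ is optimal.

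Several tools are borrowed. Stability estimates such as Lemma 2.2 go back to Ko\l odziej (see [EGZ], [KN]); we derive ours from two results of Guedj and Lu. The Kiselman--Legendre transform [Ki] is used as in [BD] and [DDG], and glued as in [BK]. Lemma 2.1 is a simple case of the null locus theorem of Collins--Tosatti [CT], studied for non-closed forms in [Da1]. Lemma 2.4 is a psh analogue of Izumi's inequality [I].

The main point is to combine Lemmas 2.3 and 2.4 into a Harnack inequality on tubes of radius $e^{-L}$ around $E$. It compares the scales $L/3$ and $NL$, for a fixed $N$, and Widman's hole-filling iteration then forces the oscillation to decay.

\section{Proof of the theorem}

The constants $C,\gamma>0$ may change from line to line. They never depend on $t$, $f$ or $\vf$. We normalize $\vf$ by $\sup_X\vf=0$.

\subsection{Preliminary remarks}

\noindent{\bf Choice of the polar set.}

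\begin{lem}
If $n=2$, every semipositive big form satisfies {\rm(H)}.
\end{lem}

\noindent{\bf Proof.} Resolve the singularities of the function which makes $\theta$ big by point blow-ups $\pi:\tilde X\to X$. We obtain smooth curves $Y_i=\{\sigma_i=0\}$ with normal crossings, among which are all the exceptional curves. Fix hermitian metrics on $\mathcal O(Y_i)$, with curvature forms $\Theta_i$, so that $dd^c\log|\sigma_i|^2=[Y_i]-\Theta_i$.

Subtract a small exceptional divisor and regularize the bounded part of the potential [BK]. This gives a set of indices $I$, numbers $a_i>0$ and a smooth function $\psi$ such that
$$
\pi^*\theta-\sum_{i\in I}a_i\Theta_i+dd^c\psi>0 .
\leqno(1)
$$
Choose $I$ minimal among the sets for which (1) can be achieved. We claim that $\pi^*\theta$ vanishes on $Y_i$ for all $i\in I$.

Suppose that this fails for $1\in I$. Then $\int_{Y_1}\pi^*\theta>0$. For $0<s\le1$, set
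$$\beta:=\pi^*\theta-s\sum_{i\in I,\ i\ne1}a_i\Theta_i+s\,dd^c\psi .$$
By (1) and $\theta\ge0$, the form $\beta+dd^c(sa_1\log|\sigma_1|^2)$ is positive outside $Y_1$.

If $s$ is small, then $\int_{Y_1}\beta>0$. Hence $\beta+dd^cg$ has positive restriction to $Y_1$ for some smooth function $g$ on $\tilde X$. After adding a large multiple of $|\sigma_1|^2$ to $g$, this form is positive near $Y_1$. For $K$ large, a regularized maximum of $g-K$ and $sa_1\log|\sigma_1|^2$ near $Y_1$ extends by the latter function to a smooth function $g'$ on $\tilde X$, and $\beta+dd^cg'>0$. This contradicts the minimality of $I$.

Let $E$ be the union of the sets $\pi(Y_i)$, $i\in I$, and of the points of $X$ which were blown up. Up to an additive constant, the function $\psi+\sum_{i\in I}a_i\log|\sigma_i|^2$ descends to a function $\rho$ as required in (H). \fin

From now on $n$ is arbitrary and (H) holds.

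\medskip
\noindent{\bf Uniform stability.} We use two results of Guedj and Lu [GL1], [GL2], valid for semipositive big forms which need not be closed.

\begin{itemize}
\item[(a)] \emph{Subsolutions.} For $q>1$ there is $\kappa>0$ with the following property. For every $g\ge0$ with $\|g\|_{L^q}\le1$, there is a $\theta$-psh function $u$ such that $-1\le u\le0$ and $(\theta+dd^cu)^n\ge\kappa g\,dV$.
\item[(b)] \emph{Domination.} Let $u,v$ be bounded $\theta_t$-psh functions and let $0\le\lambda<1$. If $(\theta_t+dd^cu)^n\le\lambda(\theta_t+dd^cv)^n$ on $\{u<v\}$, then $u\ge v$.
\end{itemize}

Note that $c_t\le c_1$ in $(\star)_t$. Otherwise (b), applied with the form $\theta_1$, would give $\vf_1\ge\vf_t+K$ for every constant $K$. So the theorem applies to all the $\vf_t$ with the same $A$.

\begin{lem}
There is a uniform $B>0$ such that $\vf\ge-B$. Moreover, every $\theta_t$-psh function $\psi\le0$ satisfies
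$$
\sup_X(\psi-\vf)\le C\,\|(\psi-\vf)_+\|_{L^1}^{\gamma}.
\leqno(2)
$$
\end{lem}

\noindent{\bf Proof.} Fix $1<q<p$ and put $b=1/q-1/p$. Let $D$ be a Borel set of volume $|D|>0$. Since $\|f1_D\|_{L^q}\le A|D|^b$, property (a) gives a $\theta$-psh function $u_D$ with $-1\le u_D\le0$ and
$$(\theta+dd^cu_D)^n\ge\kappa A^{-1}|D|^{-b}f\,dV\quad\text{on }D.$$
We may ignore the case $|D|=0$ below, because an inequality between quasi-psh functions which holds almost everywhere holds everywhere.

Take first $D=\{\vf<-s\}$. Normalized $\theta_1$-psh functions are bounded in $L^1$, so $|D|\le C/s$. For a uniform large $s$, (b) applies to $\vf$ and $u_D-s$, with $\lambda=1/2$. Thus $\vf\ge-s-1=:-B$.

To prove (2) we may replace $\psi$ by $\max(\psi,-B)$. Let $\eta=\|(\psi-\vf)_+\|_{L^1}$ and $0<\ep<1$. Take $D=\{\vf<\psi-\ep\}$, so that $|D|\le\eta/\ep$, and set
$$v:=(1-\ep)\psi+\ep u_D-(B+1)\ep .$$
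Then $\psi-(B+2)\ep\le v\le\psi-\ep$. In particular $\{\vf<v\}\subset D$, and
$$(\theta_t+dd^cv)^n\ge\kappa A^{-1}\ep^{n+b}\eta^{-b}f\,dV\quad\text{on }D.$$
If $\ep^{n+b}\ge2A\kappa^{-1}\eta^b$, then (b) gives $\vf\ge\psi-(B+2)\ep$. If no $\ep<1$ satisfies this condition, we use $\psi-\vf\le B$. This proves (2) with $\gamma=b/(n+b)$. \fin

The equation will not be used again. We shall only need that $\vf$ is $\theta_t$-psh, that $-B\le\vf\le0$, and that (2) holds.

\subsection{Uniform control by logarithmic slopes}

Write $S_r(x):=\sup_{B(x,r)}\vf$. We first observe that
$$
\|S_r-\vf\|_{L^1}\le C\sqrt r .
\leqno(3)
$$
Indeed, in a chart $u=\vf+C|z|^2$ is psh and uniformly bounded. By the sub-mean inequality, its supremum on a ball of radius $r$ exceeds its mean on the concentric ball of radius $\sqrt r$ by at most $C\sqrt r$. This mean is within $C\sqrt r$ of $u$ in $L^1_{loc}$, since $\nabla u$ is uniformly bounded in $L^1_{loc}$.

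\begin{lem}
Let $\chi\le0$ be quasi-psh with $\theta_t+dd^c\chi\ge\tau\om$, where $0<\tau\le1$. There are $C,\gamma,r_0>0$, independent of $\chi$ and $\tau$, such that for all $x\in X$ and $0<r\le r_0$,
$$
S_r(x)-\vf(x)\le C\,\frac{1+|\chi(x)|}{\tau\,|\log r|}
\Bigl(S_{\sqrt r}(x)-S_r(x)+\sqrt r\Bigr)+Cr^\gamma .
\leqno(4)
$$
\end{lem}

\noindent{\bf Proof.} Choose finitely many coordinate balls $U_j''\Subset U_j'\Subset U_j$ such that the $U_j''$ cover $X$. Let $B_j(x,s)$ denote closed euclidean balls in $U_j$. Fix $\Lambda>1$ such that
$$B(x,s/\Lambda)\subset B_j(x,s)\subset B(x,\Lambda s)$$
for $x\in U_j'$ and $s$ small. Set
$$\Phi_j(x,s):=\sup_{B_j(x,s)}\vf+Ks .$$

Let $|w|\le1$, $\zeta\in\mathbb C$ and $s=|e^\zeta|$. The pull-back of $\theta_t$ by $(x,\zeta)\mapsto x+e^\zeta w$ is at most $\theta_t+Cs(\om+i\,d\zeta\wedge d\bar\zeta)$. Taking the supremum over $w$, we find for a uniform large $K$ that
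$$dd^c_{x,\zeta}\,\Phi_j(x,|e^\zeta|)\ge-\theta_t-Cs\,\om .$$
In particular $\Phi_j(x,s)$ is convex and strictly increasing in $\log s$.

Put $R=\Lambda r$. For $c>0$ define
$$v_j(x):=\inf_{0<s<R}\bigl[\Phi_j(x,s)+c\log(R/s)\bigr].$$
Kiselman's minimum principle [Ki] gives $\theta_t+dd^cv_j\ge-Cr\om$. Closedness is not needed here, since near any point a continuous lower bound can be replaced by one with constant coefficients, at an arbitrarily small cost. Moreover $\vf\le v_j\le S_{\Lambda^2r}+Cr$.

On overlaps we have $\Phi_j(x,s/\Lambda^2)\le\Phi_l(x,s)$, hence $|v_j-v_l|\le2c\log\Lambda$. Fix smooth functions $g_j\le0$ on $U_j$ which vanish on $U_j''$ and equal $-1-2\log\Lambda$ near $\partial U_j'$. Then
$$v(x):=\max\{v_j(x)+c\,g_j(x)\ ;\ x\in U_j'\}$$
is quasi-psh on $X$. It satisfies $v\ge v_j$ on $U_j''$, and
$$\theta_t+dd^cv\ge-C_1(c+r)\om,\qquad \vf\le v\le S_{\Lambda^2r}+C_1r .$$

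Now fix $x\in U_j''$ and choose
$$c:=\frac{\Phi_j(x,\sqrt r/\Lambda)-\Phi_j(x,\Lambda r)}{\log(\Lambda^{-2}r^{-1/2})}
\le C\,\frac{S_{\sqrt r}(x)-S_r(x)+\sqrt r}{|\log r|}.$$
By convexity, the slope of $\Phi_j(x,s)$ with respect to $\log s$ is at most $c$ for $s<R$. Therefore $v(x)\ge\Phi_j(x,R)\ge S_r(x)$.

Let $\ep=C_1(c+r)/\tau$. If $\ep>1$, then (4) follows from $S_r-\vf\le B$. Otherwise
$$\psi:=(1-\ep)v+\ep\chi-\ep B-C_1r$$
is $\theta_t$-psh and $\psi\le S_{\Lambda^2r}\le0$. By (2) and (3), $\psi\le\vf+Cr^\gamma$ on $X$. At the point $x$ this yields
$$S_r(x)-\vf(x)\le\ep\,(B+|\chi(x)|)+Cr^\gamma,$$
and (4) follows. \fin

\subsection{Uniform propagation along the polar set}

Fix a connected component $E_0$ of $E$, and put
$$W_L:=\{\dist(\cdot,E_0)<e^{-L}\},\qquad M(L):=\sup_{W_L}\vf .$$
The next lemma says that if $M$ varies little between $L$ and $NL$, then $\vf$ comes close to $M(L)$ near \emph{every} point of $E_0$.

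\begin{lem}
There are $N>1$ and $L_0$ such that for all $y\in E_0$ and $L\ge L_0$,
$$
M(L)-S_{e^{-L}}(y)\le C\bigl(M(L)-M(NL)\bigr)+CL(t+e^{-L}).
\leqno(5)
$$
\end{lem}

\noindent{\bf Proof.} Let $\pi:\tilde X\to X$ be a modification such that $\tilde E_0=\pi^{-1}(E_0)$ is a divisor with simple normal crossings. It is connected, because $\pi$ has connected fibres. Equip $\tilde X$ with a hermitian form $\tilde\om\ge\pi^*\om$, and set $u=\vf\circ\pi$. For an irreducible component $Y$ of $\tilde E_0$, let $M_Y(L)$ be the supremum of $u$ on $\{\dist(\cdot,Y)<e^{-L}\}$.

\medskip
\noindent{\it Step 1: one component.} We claim that for $y\in Y$ and $L$ large,
$$
M_Y(L)-\sup_{B(y,e^{-L})}u\le C\bigl(M_Y(L)-M_Y(2L)\bigr)+CL(t+e^{-L}).
\leqno(6)
$$

Choose $m$ charts $\{|z|<1,\ |w|<4\}\subset\mathbb C\times\mathbb C^{n-1}$, relatively compact in larger charts, in which $Y=\{z=0\}$. We require that the sets $\{z=0,\ |w|<1\}$ cover $Y$. Fix $k_0\ge1$ such that $e^{-k_0}|z|\le\dist(\cdot,Y)\le e^{k_0}|z|$ near $Y$ in each chart.

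The form $\pi^*\theta$ is semipositive, and it vanishes on $Y$ by (H). Hence
$$\pi^*\theta\le C\Bigl(i\,dz\wedge d\bar z+|z|\sum_l i\,dw_l\wedge d\bar w_l\Bigr)\le C'\,dd^c\bigl(|z|(1+|w|^2)\bigr).$$
So, for a uniform constant $K$, the function
$$\hat u:=u+K|z|(1+|w|^2)+Kt(|z|^2+|w|^2)$$
is psh. Where $|z|\le e^{-L}$ we have $0\le\hat u-u\le\eta:=C(t+e^{-L})$.

Let $b\ge L$, and suppose that $u\le H$ on $\{|z|<e^{-b},\ |w|<4\}$. For $|w_0|<1$, the supremum of $\hat u$ on $\{|z|<e^{-b},\ |w-w_0|<\sigma\}$ is convex in $\log\sigma$ and at most $H+\eta$, for $\sigma\le3$. Comparing the radii $\sigma\le1$, $2$ and $3$, we get
$$
H-\sup_{\substack{|z|<e^{-b}\\ |w-w_0|<\sigma}}u\ \le\ C\log(3/\sigma)
\Bigl(H-\sup_{\substack{|z|<e^{-b}\\ |w|<1}}u+\eta\Bigr).
\leqno(7)
$$

Put $D=M_Y(L)-M_Y(2L)$, and fix a large constant $k\ge2(m+1)k_0$. By the pigeonhole principle, some interval $[\ell-k,\ell+k]\subset[L,2L]$ satisfies
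$$M_Y(\ell-k)-M_Y(\ell+k)\le CD/L .$$
Set $H=M_Y(\ell-k)$. In every chart, $u\le H$ on $\{|z|<e^{-\ell}\}$. In at least one chart, the inequality
$$
H-\sup_{|z|<e^{-b},\ |w|<1}u\le C(D/L+\eta)
\leqno(8)
$$
holds with $b=\ell+k-k_0$.

Suppose that (8) holds in one chart for some $b\ge\ell$. Consider a second chart, such that the sets $\{z=0,\ |w|<1\}$ of the two charts meet. Apply (7) at a common point, with a fixed small $\sigma$. This gives (8) in the second chart, with $b$ replaced by $b-2k_0$ and with a larger constant. Since $Y$ is connected, after fewer than $m$ steps we obtain (8) in all charts, with $b=\ell$.

Finally apply (7) at $y=(0,w_0)$, with $b=\ell$ and $\sigma=e^{-L-k}$. If $k$ is large enough, the set on the left of (7) lies in $B(y,e^{-L})$. Thus
$$H-\sup_{B(y,e^{-L})}u\le C(D+L\eta).$$
As $H\ge M_Y(L)-D$, this proves (6).

\medskip
\noindent{\it Step 2: passing between components.} Let $\nu$ be the number of components of $\tilde E_0$, and let $\tilde M=\max_YM_Y$. For $b\ge L$ put $e_Y(b)=\tilde M(L)-M_Y(b)$. This is nonnegative and nondecreasing in $b$. For $y\in Y$ and $L\le b\le2^\nu L$, (6) gives
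$$
\tilde M(L)-\sup_{B(y,e^{-b})}u\le C\,e_Y(2b)+CL(t+e^{-L}).
\leqno(9)
$$
If $y$ also lies on a component $Y'$, the left-hand side of (9) is at least $e_{Y'}(b)$.

Start from a component for which $M_Y(2^\nu L)=\tilde M(2^\nu L)$. Any other component is reached from it in fewer than $\nu$ steps, and $b$ is halved at each step. Using (9) once more with $b=L$, we find for every $y\in\tilde E_0$ that
$$\tilde M(L)-\sup_{B(y,e^{-L})}u\le C\bigl(\tilde M(L)-\tilde M(2^\nu L)\bigr)+CL(t+e^{-L}).$$

The map $\pi$ is $1$-Lipschitz. Hence $\tilde M(L)\le M(L)$, and $\sup_{B(y,r)}u\le S_r(\pi(y))$. By the \L ojasiewicz inequality there is $N$ such that $M(NL)\le\tilde M(2^\nu L)$ for $L$ large. Inequality (5) follows. \fin

\subsection{Uniform decay of the oscillation}

\noindent{\bf The Harnack inequality.} Let $L$ be large, and let $x$ be a point of the shell
$$\tfrac12e^{-L}\le\dist(x,E_0)<e^{-L}.$$
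Let $y\in E_0$ be a nearest point to $x$, and put $r=2e^{-L}$. Then
$$B(y,e^{-L})\subset B(x,r),\qquad B(x,\sqrt r)\subset W_{L/3},\qquad |\rho(x)|\le CL .$$
Lemma 2.3, with $\chi=\rho$, gives
$$M(L/3)-\vf(x)\le C\bigl(M(L/3)-S_r(x)\bigr)+Ce^{-\gamma L}.$$
Since $S_r(x)\ge S_{e^{-L}}(y)$, Lemma 2.4 then yields
$$
M(L/3)-\vf(x)\le C\bigl(M(L/3)-M(NL)\bigr)+C(tL+e^{-\gamma L}).
\leqno(10)
$$

This extends from the shell to the whole tube. Let $\mu\le0$ be the infimum of $\vf$ on the shell. Since $\theta_t\ge0$, the function equal to $\max(\vf,\mu)$ on $W_L$ and to $\vf$ elsewhere is $\theta_t$-psh. Its $L^1$ distance to $\vf$ is at most $B\,|W_L|\le Ce^{-L}$. By (2), $\vf\ge\mu-Ce^{-\gamma L}$ on $W_L$. Hence (10) holds for all $x\in W_L$, including the points of $E_0$.

\medskip
\noindent{\bf Iteration.} Let $O(L)$ be the oscillation of $\vf$ on $W_L$. We have
$$O(NL)\le M(L/3)-\inf_{W_L}\vf,\qquad M(L/3)-M(NL)\le O(L/3)-O(NL).$$
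So (10) implies, with a uniform constant $\lambda<1$,
$$O(NL)\le\lambda\,O(L/3)+C(tL+e^{-\gamma L}).$$
Choose $0<\alpha\le1$ such that $(3N)^{-\alpha}>\lambda$. Iterating, and using that $O$ is nonincreasing and bounded by $B$, we obtain for all large $L$
$$
O(L)\le C\,(L^{-\alpha}+tL).
\leqno(11)
$$
This holds for each of the finitely many components of $E$.

\medskip
\noindent{\bf End of the proof.} Let $r$ be small and put $\ell=|\log r|$. It suffices to show that
$$S_r(x)-\vf(x)\le C\ell^{-\alpha/4}\qquad\text{for all }x\in X .$$
Set $L=\ell^{1/4}$. There are three cases.

\begin{itemize}
\item If $t\ge\ell^{-1/2}$, we use (4) with $\chi=0$ and $\tau=t$. It gives the bound $C\ell^{-1/2}$.
\item If $\dist(x,E)\ge\frac12e^{-L}$, then $|\rho(x)|\le CL$. Now (4) with $\chi=\rho$ gives the bound $C\ell^{-3/4}$.
\item Otherwise $t<\ell^{-1/2}$, and $B(x,r)$ lies in the tube $W_L$ around a component of $E$. Then (11) gives the bound $C(\ell^{-\alpha/4}+\ell^{-1/4})$.
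\end{itemize}

Pairs of points whose distance is bounded below are handled by $-B\le\vf\le0$. The theorem follows, with $a=\alpha/4$. \fin

\noindent{\bf Proof of the corollary.} Let $h\le0$ be smooth, and let $P(h)$ be the largest $\theta$-psh function below $h$. It is bounded, since constants are $\theta$-psh. We check that $\vf=P(h)$ satisfies (2), with $t=0$ and with constants depending on $h$.

Let $\psi\le0$ be $\theta$-psh and put $\eta=\|(\psi-P(h))_+\|_{L^1}$. The sub-mean inequality on small balls of radius $s$ gives
$$\psi\le h+Cs+C\eta s^{-2n}.$$
Optimizing in $s$, we get $\psi-C\eta^{1/(2n+1)}\le h$. By the definition of $P(h)$, the left-hand side is then at most $P(h)$, which is (2). Sections 2.2--2.4 now show that $P(h)$ is continuous.

Finally, let $u$ be $\theta$-psh. Choose smooth functions $h_j$ decreasing to $u$; after subtracting a constant, $h_1\le0$. Then $u\le P(h_j)\le h_j$, so the continuous functions $P(h_j)$ decrease to $u$. \fin

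\begin{thebibliography}{DDG}

\bibitem[BD]{BD} R. Berman, J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in: Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012.

\bibitem[BK]{BK} Z. B\l ocki, S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[C]{C} \emph{Continuity of Monge--Amp\`ere potentials in semipositive big classes: dimension two}, preprint, arXiv:2612.40702.

\bibitem[CC]{CC} Y.-W. L. Cho, Y.-J. Choi, \emph{Continuity of solutions to complex Monge--Amp\`ere equations on compact K\"ahler spaces}, Math. Ann. (2025).

\bibitem[CGZ]{CGZ} D. Coman, V. Guedj, A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. reine angew. Math. 676 (2013).

\bibitem[CT]{CT} T. Collins, V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015).

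\bibitem[Da1]{Da1} Q.-T. Dang, \emph{Hermitian null loci}, preprint, 2024.

\bibitem[Da2]{Da2} Q.-T. Dang, \emph{Regularity of solutions to Monge--Amp\`ere equations on compact Hermitian manifolds}, arXiv:2603.25520.

\bibitem[DDG]{DDG} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej, A. Zeriahi, \emph{H\"older continuous solutions to Monge--Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).

\bibitem[DZ]{DZ} S. Dinew, Z. Zhang, \emph{On stability and continuity of bounded solutions of degenerate complex Monge--Amp\`ere equations over compact K\"ahler manifolds}, Adv. Math. 225 (2010).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[GGZ]{GGZ} V. Guedj, H. Guenancia, A. Zeriahi, \emph{Continuity of singular K\"ahler--Einstein potentials}, Int. Math. Res. Not. (2023).

\bibitem[GL1]{GL1} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, Algebr. Geom. 9 (2022).

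\bibitem[GL2]{GL2} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge--Amp\`ere equations on hermitian manifolds}, J. reine angew. Math. 800 (2023).

\bibitem[I]{I} S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. 21 (1985).

\bibitem[Ki]{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem[KN]{KN} S. Ko\l odziej, N. C. Nguyen, \emph{Weak solutions to the complex Monge--Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015).

\bibitem[TW]{TW} V. Tosatti, B. Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

\end{thebibliography}

\end{document}
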